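\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\boldsymbol{T}}
\newcommand{\Sp}{\boldsymbol{S}}
\newcommand{\OO}{\boldsymbol{O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of McShane's identity for 2-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Lee--Sakuma identity, which expresses the cusp shape of a hyperbolic $2$-bridge link as a sum over simple loops on the bridge sphere. The small cancellation theory in the original proof is replaced by one application of the intermediate value theorem to real trace polynomials. No triangulation of the link complement is used.
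\end{abstract}

\maketitle

\section{Introduction}

McShane \cite{McShane} discovered that the lengths of the simple closed geodesics $\beta$ on a complete finite-area hyperbolic once-punctured torus satisfy
\[
\sum_{\beta}\frac{1}{1+e^{l(\beta)}}=\frac12 .
\]
Bowditch reproved this with Markoff triples \cite{B1}, extended it to quasifuchsian groups \cite{B2}, and found a version that computes the cusp shape of a punctured torus bundle \cite{B3}. Further extensions are due to Akiyoshi, Miyachi and Sakuma \cite{AMS} and to Tan, Wong and Zhang \cite{TWZ}, among others. Sakuma \cite{Sakuma} conjectured a version for hyperbolic $2$-bridge links, and Lee and Sakuma proved it in \cite{LS}.

The proof in \cite{LS}, which is the only one we know of, rests on two substantial inputs. The first is the classification of the simple loops on the bridge sphere that are trivial, peripheral or mutually homotopic in the link complement. It is obtained by small cancellation theory in the four papers \cite{LS0,LS123}. The second is the theorem of Gu\'eritaud and Futer \cite{GF} that the layered triangulation of the complement is geometric.

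The purpose of this paper is to prove the identity (Theorem~\ref{main}) without either input. Triviality and conjugacy in a group can be tested in any representation, so the holonomy need not be used for this. We use instead a representation with real traces, found by lowering one real parameter until a trace first vanishes. In this representation the traces of the relevant loops are visibly large and tend to infinity (Proposition~\ref{real}). This takes about a page, and it is the main new step. Peripheral loops need not be classified, because a few extra lines in the summation argument take care of them. The cusp shape is read off from a product of two involutions.

The rest of the argument follows the scheme of \cite{Sakuma,LS}. It uses the elliptic generators of J{\o}rgensen's theory, as presented in \cite{ASWY}, and Bowditch's summation method \cite{B2,AMS}, for which we include a complete proof. The trace polynomials we use belong to the generalized Markoff maps of \cite{TWZ}, and Chesebro \cite{Chesebro} used them to describe character varieties of $2$-bridge links. Ohtsuki's description of the ideal points of these varieties \cite{Ohtsuki} suggested looking for a character that is small along one edge path of the Farey tessellation and large along another. No result of these last three papers is needed.

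Section~\ref{sec:statement} states the theorem. Section~\ref{sec:orbifold} gives a finite formula for the cusp shape, and Section~\ref{sec:sum} expands it into a series. In Section~\ref{sec:proof} we deduce the theorem from a key lemma, which is proved in Section~\ref{sec:real}. Section~\ref{sec:discussion} contains an example and some remarks.

\section{Statement of the main result}\label{sec:statement}

We keep the setting of \cite[Section~2]{LS}. Let $H$ and $\tilde H$ be the groups generated by the $\pi$-rotations of $\RR^2$ about the points of $\ZZ^2$ and of $(\frac12\ZZ)^2$, respectively. The quotients of $\RR^2-\ZZ^2$ by $\ZZ^2$, $H$ and $\tilde H$ are the once-punctured torus $\TT$, the $4$-punctured sphere $\Sp$ and the $(2,2,2,\infty)$-orbifold $\OO$. Thus $\pi_1(\TT)$ and $\pi_1(\Sp)$ are subgroups of $\pi_1(\OO)$. A line of slope $s\in\QQ\cup\{\infty\}$ that misses $\ZZ^2$ projects to simple loops $\beta_s\subset\TT$ and $\alpha_s\subset\Sp$. We use the same letters for group elements representing these loops. Up to conjugacy and inversion, $\alpha_s=\beta_s^2$ in $\pi_1(\OO)$.

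The $2$-bridge link $K(r)$ is the union of the rational tangles of slopes $\infty$ and $r$, glued along $\Sp$. The two strands of the tangle of slope $s$ are parallel to the two arcs of slope $s$ that join punctures of $\Sp$. By van Kampen's theorem,
\[
G:=\pi_1(S^3-K(r))=\pi_1(\Sp)/\langle\langle\alpha_\infty,\alpha_r\rangle\rangle .
\]
We may take $r=q/p$ in lowest terms with $0<r<1$. The number $|K(r)|$ of components is $1$ for odd $p$ and $2$ for even $p$.

From now on, intervals consist of rational numbers. A \emph{Farey interval} is one obtained from $[0,1]$ by repeated splitting at mediants. If $[u,v]$ has mediant $m$, we call $[u,m]$ and $[m,v]$ its \emph{halves}. Let $[r_1,r_2]$ be the Farey interval with mediant $r$, and put
\[
I_1=[0,r_1],\qquad I_2=[r_2,1].
\]

Suppose that $K(r)$ is hyperbolic, that is, $q\not\equiv\pm1\pmod p$. Then $0<r_1<r_2<1$, so each $I_j$ is a finite union of consecutive Farey intervals. The holonomy of the complete structure gives a representation of $\pi_1(\Sp)$. Through the $(\ZZ/2\ZZ)^2$-symmetry of the link, it extends uniquely to
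\[
\rho:\pi_1(\OO)\to PSL(2,\CC).
\]
Let $l_s$ be the complex translation length of $\rho(\beta_s)$. It is determined modulo $2\pi i$ by $\tr^2\rho(\beta_s)=4\cosh^2(l_s/2)$ and $\operatorname{Re}l_s\ge0$ when $\rho(\beta_s)$ is loxodromic, and it is $0$ when $\rho(\beta_s)$ is parabolic. Set
\[
h_s=\frac1{1+e^{l_s}},\qquad
\Sigma([u,v])=h_u+h_v+2\sum_{u<s<v}h_s .
\]
If a meridian acts as $z\mapsto z+1$, then a longitude of the same cusp acts as $z\mapsto z+\lambda$. The number $\lambda=\lambda(K(r))$ is the \emph{modulus} of the cusp with respect to that longitude. When there are two cusps, the symmetry interchanges them.

\begin{theorem}[Lee--Sakuma {\cite[Theorem~2.2]{LS}}]\label{main}
Let $K(r)$ be a hyperbolic $2$-bridge link. Then $\rho(\beta_s)$ is loxodromic or parabolic for all $s\in I_1\cup I_2$, the series $\Sigma(I_1)$ and $\Sigma(I_2)$ converge absolutely, and
\[
\Sigma(I_1)+\Sigma(I_2)=-1 .
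\]
Moreover, for a suitable longitude,
\[
\lambda(K(r))=\frac{4}{|K(r)|}\,\Sigma(I_1)=\frac{-4}{|K(r)|}\bigl(\Sigma(I_2)+1\bigr).
\]
\end{theorem}

The orbifold version \cite[Theorem~2.3]{LS} is the same formula multiplied by $|K(r)|/4$.

\section{The orbifold fundamental group and the cusp shape}\label{sec:orbifold}

View $\pi_1(\OO)$ as the group of lifts of elements of $\tilde H$ to the universal cover of $\RR^2-\ZZ^2$. Fix an ideal point $\xi$ of this cover lying over the puncture $0$. Let $D$ be the element that turns by $+\pi$ about $\xi$. It lies in $\pi_1(\Sp)$ and represents a meridian of $K(r)$.

For $s=b/a\in[0,1]\cup\{1/0\}$ in lowest terms, lift the open segment from $0$ to $(a,b)$ to an arc $\delta_s$ issuing from $\xi$. Choose all these lifts to start in the same lift of the first quadrant near $\xi$. Let $P_s\in\pi_1(\OO)$ be the involution that reverses $\delta_s$. It covers the $\pi$-rotation about $(a/2,b/2)$. These are the standard elliptic generators (see \cite[Section~2.1]{ASWY}), and they have the following two properties.

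First, $P_sD$ represents $\beta_s$: it is the translation along the lifted strip of slope $s$ to the right of $\delta_s$.

Second, let $m$ be the mediant of a Farey interval $[u,v]$, or let $(u,m,v)=(0,1,\infty)$. Then
\begin{equation}\label{triple}
\pi_1(\OO)=\langle P_u\rangle*\langle P_m\rangle*\langle P_v\rangle,
\qquad P_vP_mP_u=D .
\end{equation}
Indeed, the three arcs project to disjoint arcs from the puncture of $\OO$ to its three cone points. To check the product, follow the initial germ of $\delta_u$. The element $P_u$ takes it to the other end of $\delta_u$. Then $P_m$ rotates the parallelogram spanned by $\delta_u$ and $\delta_v$, and $P_v$ takes the resulting germ to the initial germ of $D\delta_u$.

Normalize $\rho$ so that $\rho(D)(z)=z+1$, and define
\[
\zeta_s=\rho(P_s)(\infty).
\]
Evaluating $P_mP_u=P_vD$, $P_uP_m=D^{-1}P_v$ and $P_vP_m=DP_u$ at $\infty$ gives
\begin{equation}\label{three}
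\rho(P_m)(\zeta_u)=\zeta_v,\quad
\rho(P_u)(\zeta_m)=\zeta_v-1,\quad
\rho(P_v)(\zeta_m)=\zeta_u+1 .
\end{equation}

No $\rho(P_s)$ is trivial, since otherwise the image of $\rho$ would be virtually cyclic by \eqref{triple}. So $\rho(P_s)=\pm\left(\begin{smallmatrix}t&*\\c&-t\end{smallmatrix}\right)$, and $\tr\rho(P_sD)=\pm c$. Also $\rho(P_sD)\neq1$, because $\rho(D)$ has infinite order. Hence $c=0$ exactly when $\rho(\alpha_s)=1$. In that case, which includes $s=\infty$ and $s=r$, we have $\zeta_s=\infty$ and $\rho(P_s)(z)=\mathrm{const}-z$. Otherwise $\zeta_s\in\CC$ and
\begin{equation}\label{involution}
\rho(P_s)(z)=\zeta_s-\frac{w_s}{z-\zeta_s},
\qquad\text{where } w_s:=\frac{1}{\tr^2\rho(\beta_s)}\ne0 .
\end{equation}
When $\zeta_u$ and $\zeta_v$ are finite, we put
\[
\psi([u,v])=\zeta_v-\zeta_u .
\]
On Farey intervals this is Bowditch's edge weight, also called the complex probability. The next proposition corresponds to \cite[Proposition~6.1]{LS}.

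\begin{proposition}\label{cusp}
Suppose that $\rho(\alpha_s)\ne1$ for $s=0,r_1,r_2,1$. Then $\psi(I_1)+\psi(I_2)=-1$. Moreover, $L=(P_rP_\infty)^{2/|K(r)|}$ represents a longitude, and with respect to it $\lambda(K(r))=4\psi(I_1)/|K(r)|$.
\end{proposition}

\begin{proof}
Apply \eqref{three} to $(0,1,\infty)$ and to $(r_1,r,r_2)$. Since $\zeta_\infty=\zeta_r=\infty$, we get
\begin{align*}
\zeta_1&=\zeta_0, & \rho(P_\infty)(z)&=2\zeta_0+1-z,\\
\zeta_{r_2}&=\zeta_{r_1}+1, & \rho(P_r)(z)&=2\zeta_{r_1}+1-z .
\end{align*}
The left column gives $\psi(I_1)+\psi(I_2)=-1$. The right column gives $\rho(P_rP_\infty)(z)=z+2\psi(I_1)$.

It remains to identify $L$. The element $P_rP_\infty$ covers the translation by $(p,q-1)$. So $L$ covers a translation in $2\ZZ^2\subset H$, and $L\in\pi_1(\Sp)$. The arcs
\[
\delta_r,\quad P_r\delta_\infty,\quad P_rP_\infty\delta_r,\quad P_rP_\infty P_r\delta_\infty
\]
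are joined end to end at ideal points, and the first $4/|K(r)|$ of them lead from $\xi$ to $L\xi$. Thus $L$ is represented by a loop in $\Sp$ made of $4/|K(r)|$ arcs, alternately of slopes $r$ and $\infty$, connected by paths near the punctures. Push each arc into the tangle of the same slope, onto the tube around the strand parallel to it. The loop now lies on a peripheral torus, where it follows $4/|K(r)|$ consecutive strands. This is one full circuit of a component of $K(r)$, so $L$ is a longitude.
\end{proof}

\section{Bowditch's summation formula}\label{sec:sum}

The following is a variant of \cite[Proposition~3.13]{B2} and \cite[Proposition~5.2]{AMS}. It differs from them in making no assumption on the number of parabolic elements.

\begin{proposition}\label{sum}
Let $I$ be a Farey interval with the following properties.
\begin{enumerate}
\item[(i)] $\rho(\beta_s)$ is loxodromic or parabolic for every $s\in I$.
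\item[(ii)] For each $C>0$, only finitely many $s\in I$ have $\rho(\beta_s)$ loxodromic and $|\tr\rho(\beta_s)|\le C$.
\end{enumerate}
Then $\Sigma(I)$ converges absolutely and equals $\psi(I)$.
\end{proposition}

\begin{proof}
For $s\in I$ we have $h_s(1-h_s)=w_s$ and $h_s/(1-h_s)=e^{-l_s}$. Hence $|1-h_s|\ge\frac12$ and $|h_s|\le2|w_s|$. The parabolic case is $w_s=\frac14$.

Let $J=[u,v]\subset I$ be a Farey interval with mediant $m$. Put $a=\psi(J)$, $a'=\psi([u,m])$ and $a''=\psi([m,v])$, so that $a=a'+a''$. By \eqref{three} and \eqref{involution},
\begin{equation}\label{rel1}
(1-a)a'=w_u,\qquad (1-a)a''=w_v,\qquad a'a''=w_m .
\end{equation}
Consequently
\begin{equation}\label{rel2}
a(1-a)=w_u+w_v,\qquad w_m=\frac{w_uw_v}{(1-a)^2}.
\end{equation}
Call $J$ \emph{good} if $\Sigma(J)$ converges absolutely to $\psi(J)$. Both $\Sigma$ and $\psi$ are additive, so an interval with two good halves is good. Call $J$ \emph{small} if $|a|\le\frac14$ and $|w_u|,|w_v|\le\frac18$.

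\smallskip
\emph{Step 1. A small interval is good, and it satisfies $\sum_{u<s<v}|w_s|\le|w_u|$.}

If $J$ is small, then $|a'|,|a''|\le\frac16$ and $|w_m|\le2|w_uw_v|$. So its halves are small, and hence so are all its Farey subintervals. The primitive vector of a slope $s$ inside $J$ is $i$ times that of $u$ plus $j$ times that of $v$, with $i,j\ge1$. Induction gives $|2w_s|\le|2w_u|^i|2w_v|^j$. Summing over $i$ and $j$ proves the stated bound, and with it absolute convergence.

Put $\varepsilon(J)=a-h_u-h_v$. The first equation in \eqref{rel2} can be rewritten as
\[
\varepsilon(J)\,(1-a-h_u-h_v)=2h_uh_v .
\]
The second factor on the left has modulus at least $\frac14$. Therefore
\[
|\varepsilon(J)|\le32|w_uw_v|\le50|w_m|.
\]
Now halve $J$ repeatedly, $n$ times. The sum of $\varepsilon$ over the $2^n$ pieces is $\psi(J)$ minus the part of $\Sigma(J)$ indexed by their endpoints. It is bounded by $50\sum|w_s|$, where $s$ runs over their mediants. This bound tends to $0$, because $\sum_{s\in J}|w_s|$ converges. So $J$ is good.

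\smallskip
\emph{Step 2. If we start from any $J$ and always pass to the left half, or always to the right half, the intervals are eventually good.}

By symmetry, consider the left halves $[u,v_n]$, and put $a_n=\psi([u,v_n])$. By \eqref{rel1} and \eqref{rel2},
\[
a_{n+1}=\frac{w_u}{1-a_n},\qquad w_{v_n}=(a_n-h_u)(1-h_u-a_n).
\]
The M\"obius map $z\mapsto w_u/(1-z)$ has fixed points $h_u$ and $1-h_u$, and its multiplier at $h_u$ is $e^{-l_u}$. No $a_n$ is a fixed point, since $w_{v_n}\ne0$. If $\rho(\beta_u)$ is loxodromic, it follows that $a_n\to h_u$ exponentially fast. If it is parabolic, then
\[
(a_{n+1}-\tfrac12)^{-1}=(a_n-\tfrac12)^{-1}-2,
\]
so $a_n\to\frac12=h_u$ and $w_{v_n}=O(n^{-2})$. In both cases $a_n\to h_u$ and $\sum|w_{v_n}|<\infty$.

Hence $[v_{n+1},v_n]$ is small for all large $n$. By Step~1, $\Sigma([u,v_n])$ then converges absolutely, and
\[
\Sigma([u,v_n])=h_u+\sum_{k\ge n}\Sigma([v_{k+1},v_k])=h_u+\sum_{k\ge n}(a_k-a_{k+1})=a_n .
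\]

\smallskip
\emph{Step 3. The interval $I$ is good.}

Suppose not. Then there are intervals $I=J_0\supset J_1\supset\cdots$, each a half of the one before, none of which is good. By Step~1 none is small. By Step~2 every endpoint is eventually discarded. Let $k_n$ and $d_n$ be the endpoints of $J_n$ that are kept and discarded in passing to $J_{n+1}$. Let $m_n$ be the mediant of $J_n$, and put $a_n=\psi(J_n)$. Then
\begin{equation}\label{path}
a_n(1-a_n)=w_{k_n}+w_{d_n},\quad
a_{n+1}=\frac{w_{k_n}}{1-a_n},\quad
w_{m_n}=\frac{a_{n+1}}{1-a_n}\,w_{d_n}.
\end{equation}
Each slope occurs only finitely often among the $k_n$, $d_n$ and $m_n$. So by (ii), the sequences $w_{k_n}$, $w_{d_n}$ and $w_{m_n}$ tend to $0$ once their terms equal to $\frac14$ are deleted.

If $w_{d_n}=w_{k_n}=\frac14$, then $a_n=(1\pm i)/2$ and $|w_{m_n}|=\frac18$. This can happen only finitely often. So if $w_{d_n}=\frac14$ for infinitely many $n$, then $w_{k_n}\to0$ along these $n$. By \eqref{path}, along these $n$ we also have $a_n\to\frac12$, $a_{n+1}\to0$ and $w_{m_n}\to0$. Then some $J_{n+1}$ is small, which is impossible.

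Every endpoint is some $d_n$, so only finitely many endpoints are parabolic. Thus $w_{k_n}\to0$ and $w_{d_n}\to0$, whence $a_n(1-a_n)\to0$. Since no $J_n$ is small, $a_n\to1$. Now \eqref{path} gives $|w_{m_n}|>|w_{d_n}|$ for large $n$. The positive sequence $|w_{k_n}w_{d_n}|$ is therefore eventually increasing. But it tends to $0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By Propositions \ref{cusp} and \ref{sum}, it remains to verify (i) and (ii) on $I_1\cup I_2$. We do this with the following statement, which does not involve hyperbolic geometry.

\begin{keylemma}\label{key}
Let $0<r<1$ be rational.
\begin{enumerate}
\item[(1)] For $s\in I_1\cup I_2$, the element $\alpha_s$ is nontrivial in $G$.
\item[(2)] Each conjugacy class of $G$ contains $\alpha_s^{\pm1}$ for only finitely many $s\in I_1\cup I_2$.
\end{enumerate}
\end{keylemma}

\begin{proof}[Proof of Theorem \ref{main}, given Key Lemma \ref{key}]
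The holonomy embeds $G$ as a torsion-free discrete group. For $s\in I_1\cup I_2$, part (1) shows that $\rho(\alpha_s)$ is loxodromic or parabolic. Hence so is its square root $\rho(\beta_s)$. This is (i).

As in \cite{LS}, condition (ii) comes from the discreteness of the length spectrum. No closed geodesic lies entirely in a horoball cusp neighbourhood, and the complement of these neighbourhoods is compact. So every loxodromic element of $G$ is conjugate to one whose axis meets a fixed compact subset of $\mathbb H^3$. By discreteness, only finitely many loxodromic conjugacy classes have translation length below a given bound. A bound on $|\tr\rho(\beta_s)|$ bounds the translation length of $\rho(\alpha_s)$, so (ii) follows from part (2).

Apply Proposition~\ref{sum} to the finitely many Farey intervals that make up $I_j$. This gives $\Sigma(I_j)=\psi(I_j)$, with absolute convergence, for $j=1,2$. Proposition~\ref{cusp} now gives all the formulas.
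\end{proof}

\section{Real Markoff maps and the proof of Key Lemma \ref{key}}\label{sec:real}

For a Farey interval $[u,v]$ with mediant $m$, let $m^*$ be the third vertex of the other Farey triangle on the edge $uv$. We call it the \emph{opposite vertex}. It is $\infty$ for $[0,1]$. For the halves $[u,m]$ and $[m,v]$ of $[u,v]$, it is $v$ and $u$, respectively.

Given $x,y\in\RR$, define $\phi=\phi_{x,y}:[0,1]\cup\{\infty\}\to\RR$ by
\begin{equation}\label{markoff}
\phi(\infty)=0,\quad \phi(0)=x,\quad \phi(1)=y,\qquad
\phi(m)+\phi(m^*)=\phi(u)\phi(v).
\end{equation}
Each $\phi(s)$ is a polynomial in $x$ and $y$. The expression
\[
\phi(u)^2+\phi(v)^2+\phi(m)^2-\phi(u)\phi(v)\phi(m)
\]
is symmetric in $u,v,m$, and it is unchanged when $m$ is replaced by $m^*$. So it takes the same value on all triangles. In other words,
\begin{equation}\label{invariant}
\phi(u)^2+\phi(v)^2=x^2+y^2+\phi(m)\phi(m^*).
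\end{equation}

The first two lemmas are standard. We say that $\phi$ \emph{grows} on a set if $\phi\ge3$ there and, for each $C$, only finitely many points of the set have $\phi\le C$.

\begin{lemma}\label{rep}
If $\phi(r)=0$, then there is a homomorphism $\sigma:G\to PSL(2,\CC)$ with $\tr\sigma(\alpha_s)=\pm(\phi(s)^2-2)$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Choose $b\in\CC$ with $4b^2=x^2+y^2-4$, and consider the following matrices in $SL(2,\CC)$:
\[
A=\begin{pmatrix}\frac{x-iy}{2}&b\\ b&\frac{x+iy}{2}\end{pmatrix},\qquad
B=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Since $A$ and $B$ are symmetric, $RA$ and $RB$ are traceless, as is $R$. By \eqref{triple}, the assignment $P_1\mapsto R$, $P_\infty\mapsto RA$, $P_0\mapsto RB$ defines a homomorphism $\sigma:\pi_1(\OO)\to PSL(2,\CC)$.

The elements $P_1P_\infty$ and $P_1P_0$ form a free basis of $\pi_1(\TT)$. They represent $\beta_0$ and $\beta_\infty$, and their product $P_1D$ represents $\beta_1$. Lift $\sigma$ on $\pi_1(\TT)$ by sending this basis to $A,B$. The traces of $\beta_0,\beta_\infty,\beta_1$ are then $x,0,y$.

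For each Farey interval, the loops $\beta_u,\beta_v,\beta_m,\beta_{m^*}$ are represented by elements of the form $U,V,UV,UV^{-1}$. The identity $\tr UV+\tr UV^{-1}=\tr U\tr V$ therefore shows that $\beta_s$ has trace $\phi(s)$ for every $s$. In particular, $\sigma(\beta_\infty)$ and $\sigma(\beta_r)$ have order two. Thus $\sigma$ kills $\alpha_\infty$ and $\alpha_r$, and its restriction to $\pi_1(\Sp)$ factors through $G$. The trace formula follows from $\alpha_s=\beta_s^2$.
\end{proof}

\begin{lemma}\label{growth}
Let $[u,v]$ be a Farey interval with $\phi(u),\phi(v)\ge3$ and $\phi(m^*)\le\max\{\phi(u),\phi(v)\}$. Then $\phi$ grows on $[u,v]$.
\end{lemma}

\begin{proof}
By \eqref{markoff}, $\phi(m)\ge2\max\{\phi(u),\phi(v)\}$. So both halves satisfy the hypothesis, and the larger endpoint value at least doubles with each halving.
\end{proof}

The next proposition is the heart of the proof.

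\begin{proposition}\label{real}
For each $j\in\{1,2\}$ there are $x,y\in\RR$ such that $\phi_{x,y}(r)=0$ and $\phi_{x,y}$ grows on $I_j$.
\end{proposition}

\begin{proof}
The reflection $s\mapsto1-s$ interchanges $x$ with $y$, and $I_1$ for $r$ with $I_2$ for $1-r$. So it suffices to treat $j=2$. Fix $y=5$. Let
\[
[0,1]=J_0\supset J_1\supset\dots\supset J_k=[r_1,r_2]
\]
be the successive halves leading to $r$. Write $J_i=[u_i,v_i]$, with mediant $m_i$ and opposite vertex $m_i^*$. Thus $m_k=r$. The finite set
\[
V=\{0,1,m_0,\dots,m_k\}
\]
contains all $u_i$ and $v_i$, and every $m_i^*$ except $m_0^*=\infty$.

For $x=3$, Lemma~\ref{growth} shows that $\phi>0$ on $V$. For $x=0$, $\phi$ vanishes at $0\in V$. Let $x$ be the largest number in $[0,3]$ for which $\phi$ vanishes somewhere on $V$. Then $x<3$, and by the intermediate value theorem and continuity,
\begin{equation}\label{nonneg}
\phi\ge0\quad\text{on } V\cup\{\infty\}.
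\end{equation}

We first show that $\phi(r)=0$. If $\phi$ vanishes at an endpoint of $J_i$, then $\phi(m_i)+\phi(m_i^*)=0$, so $\phi(m_i)=0$ by \eqref{nonneg}. For $i<k$, the point $m_i$ is an endpoint of $J_{i+1}$. Hence a zero anywhere in $V$ propagates to $m_k=r$.

Next we show by induction that
\begin{equation}\label{sides}
\phi(u_i)<3\le\phi(v_i)\qquad(0\le i\le k).
\end{equation}
This holds for $i=0$. Assume it for some $i<k$.

Suppose that $J_{i+1}=[u_i,m_i]$. Then \eqref{invariant} for $J_{i+1}$, together with \eqref{nonneg}, gives $\phi(u_i)^2+\phi(m_i)^2\ge25$. Since $0\le\phi(u_i)<3$ and $\phi(m_i)\ge0$, we get $\phi(m_i)>4$.

Suppose that $J_{i+1}=[m_i,v_i]$. Its opposite vertex is $u_i$. If $\phi(m_i)\ge3$, then $\phi$ grows on $J_{i+1}$ by Lemma~\ref{growth}, contrary to $\phi(r)=0$. So $\phi(m_i)<3$. This proves \eqref{sides}.

Finally, $I_2=[v_k,v_0]$ is the union of $\{1\}$ and the intervals $[v_{i+1},v_i]$ with $v_{i+1}\ne v_i$. Each of these is the right half of $J_i$, so its opposite vertex is $u_i$. By \eqref{sides} and Lemma~\ref{growth}, $\phi$ grows on each of them, and hence on $I_2$.
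\end{proof}

\begin{proof}[Proof of Key Lemma \ref{key}]
For $j=1,2$, Proposition~\ref{real} and Lemma~\ref{rep} give a homomorphism $\sigma_j:G\to PSL(2,\CC)$. The function $s\mapsto|\tr\sigma_j(\alpha_s)|$ is at least $7$ on $I_j$, which proves (1). It takes each value only finitely often on $I_j$. Since $|\tr\sigma_j|$ is invariant under conjugation and inversion, this proves (2).
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Further discussion}\label{sec:discussion}

For the figure-eight knot, $r=2/5$ and $I_2=[1/2,1]$. With $y=5$ we have
\[
\phi(1/2)=5x,\qquad \phi(1/3)=5(x^2-1),\qquad \phi(2/5)=x(25x^2-26).
\]
The proof of Proposition~\ref{real} selects $x=\sqrt{26}/5$. Along the edge path $\infty,0,1/3,2/5$ the values of $\phi$ are $0,\sqrt{26}/5,1/5,0$. At the endpoints of $I_2$ they are $\sqrt{26}$ and $5$.

Key Lemma~\ref{key}(1) holds for every rational $0<r<1$. It is the hard direction of the characterization of null-homotopic loops in \cite{LS0}, whose converse is due to Ohtsuki, Riley and Sakuma \cite{ORS}. So Section~\ref{sec:real} also gives a short proof of that direction. Our method does not produce the exact lists of homotopic and peripheral loops found in \cite{LS123}. The identity does not require them.

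\end{document}
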